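\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\T{\mathbb T}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\F{\mathcal F}
\def\dimH{\dim_{\rm H}}
\def\dimB{\overline{\dim}_{\rm B}}

\begin{document}

\title[A counting proof of Furstenberg's intersection conjecture]
{A counting proof of Furstenberg's intersection conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Shmerkin and Wu, conjectured by Furstenberg: when $\log p/\log q$ is irrational, a closed $\times p$-invariant set $A$ and a closed $\times q$-invariant set $B$ satisfy
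$$\dimB\big((uA+v)\cap B\big)\le \max\{0,\dimH A+\dimH B-1\}\qquad (u,v\in\R).$$
The proof covers incommensurable homogeneous self-similar sets on the line, and also slices of homogeneous planar self-similar sets with an irrational rotation. It is an induction on the moments of a counting function. The tools are H\"older's inequality and the equidistribution of an irrational rotation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and history}

For an integer $p\ge2$, let $T_p(x)=px \bmod 1$ on $[0,1]$. A closed set $A$ with $T_pA\subset A$ is described by restrictions on digits in base $p$. Restrictions in unrelated bases should have little to do with each other, so two such sets should meet no more than sets in general position do. Furstenberg made this precise as follows. We write $\dimH$ for Hausdorff dimension and $\dimB$ for upper box dimension.

\begin{conjecture}[Furstenberg \cite{Fu70}]\label{conj}
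Let $p,q\ge2$ be integers with $\log p/\log q\notin\Q$. If $A,B\subset[0,1]$ are closed, $T_pA\subset A$ and $T_qB\subset B$, then
$$\dimH\big((uA+v)\cap B\big)\le\max\{0,\dimH A+\dimH B-1\}\qquad\text{for all }u,v\in\R.$$
\end{conjecture}

The set on the left is the image of the slice of $A\times B$ by the line $y=ux+v$. Marstrand's theorem \cite{Ma} gives the bound for almost every line, and the problem is to reach every line. The companion problem for projections was solved by Peres and Shmerkin \cite{PS} for self-similar sets and by Hochman and Shmerkin \cite{HS} for invariant sets. Glasscock, Moreira and Richter \cite{GMR} later gave a combinatorial proof of that result.

Conjecture \ref{conj} was proved independently by Shmerkin \cite{Sh} and Wu \cite{Wu}. Shmerkin computes the $L^q$ dimensions of projected measures by means of an inverse theorem for convolutions, which rests on the asymmetric Balog--Szemer\'edi--Gowers theorem and on work of Bourgain. Wu turns a large slice into one of Furstenberg's CP-processes, derives from it an invariant measure for a skew product, and applies Sinai's factor theorem.

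The simplest earlier proof that we know is due to Austin \cite{Au}. It starts from the invariant measure provided by \cite[Theorem 9]{Fu70}, the main technical result of Furstenberg's paper. In place of Sinai's theorem it uses the Shannon--McMillan--Breiman theorem, in its absolute and relative forms, and a generalized Marstrand slicing theorem. Shmerkin's method has since been extended to higher dimensions \cite{CS} and, under a Diophantine condition, to non-homogeneous self-similar sets \cite{SU}. We do not treat those extensions.

In this paper we prove the conjecture by counting rectangles. No invariant measure is constructed, and no use is made of entropy or of additive combinatorics.

\subsection{Statements of general results}

An iterated function system (IFS) is here a finite non-empty family $\Phi$ of contracting similarities of $\R^d$. Its attractor is the non-empty compact set $X$ with $X=\bigcup_{\phi\in\Phi}\phi(X)$. The \emph{open set condition} (OSC) asks for a non-empty bounded open set $U$ whose images $\phi(U)$, $\phi\in\Phi$, are disjoint subsets of $U$. We call a subset of $\R$ an \emph{$\alpha$-self-similar set} if it is the attractor of an IFS that satisfies the OSC and consists of maps $x\mapsto\alpha x+a_i$.

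\begin{theorem}\label{thm:main}
Let $\alpha,\beta\in(0,1)$ with $\log\alpha/\log\beta\notin\Q$. If $C_\alpha$ is $\alpha$-self-similar and $C_\beta$ is $\beta$-self-similar, then
$$\dimB\big((uC_\alpha+v)\cap C_\beta\big)\le\max\{0,\dimH C_\alpha+\dimH C_\beta-1\}\qquad\text{for all }u,v\in\R.$$
\end{theorem}

The main theorem of \cite{Wu} is the case of \emph{regular} sets, for which $U$ can be taken to be an interval. As in \cite{Sh,Wu}, an approximation argument then gives the conjecture in a stronger form.

\begin{theorem}\label{thm:inv}
Conjecture \ref{conj} is true, even with $\dimB$ in place of $\dimH$ on the left-hand side.
\end{theorem}

The same count proves the planar slicing theorem of \cite{Sh,Wu}. Let $O_\xi$ be the rotation of $\R^2$ through the angle $2\pi\xi$.

\begin{theorem}\label{thm:rot}
Let $\lambda\in(0,1)$ and $\xi\notin\Q$, and let $X$ be the attractor of an IFS of maps $z\mapsto\lambda O_\xi z+a_i$ satisfying the OSC. Then every line $\ell\subset\R^2$ satisfies
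$$\dimB(X\cap\ell)\le\max\{0,\dimH X-1\}.$$
\end{theorem}

\subsection{Strategy of the proof}

Let $\kappa$ be the right-hand side in Theorem \ref{thm:main}. Cover $K=C_\alpha\times C_\beta$ by its natural cells of size about $\alpha^n$, and parametrize slopes by a point $t$ of the circle. For a cell $f$, let $N(f,t)$ count the cells that are aligned with $f$ in the direction $t$. A standard calculation shows that, for each fixed $f$, the mean of $N(f,t)$ over $t$ is at most about $\alpha^{-\kappa n}$. We will show that the moments
$$\int\sum_f N(f,t)^k\,dt$$
grow by no more than this factor, up to subexponential errors, when $k$ increases by one. Letting $k\to\infty$ then gives the theorem.

Write $N^{k+1}=N^k\cdot N$. If the first factor did not depend on $t$, we could integrate the second one and be done. We therefore replace $N^k$ by $W^k$, where the weight $W$ hardly depends on $t$. To define $W$, we cut the $n=rm$ generations into $r$ blocks of a fixed length $m$, count aligned cells within each block, and multiply the $r$ counts. This weight has three properties.
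\begin{itemize}
\item[(1)] The sum of $1/W$ over the cells meeting a line is at most $1$. By H\"older's inequality, this justifies the replacement.
\item[(2)] The sum of $W^k$ over all cells is a product along an orbit of an irrational rotation. For \emph{every} $t$, it is therefore controlled by the $k$-th moment at level $m$.
\item[(3)] The circle splits into $O_m(r)$ arcs on each of which $W$ is independent of $t$. Treating the arcs one at a time costs only a polynomial factor.
\end{itemize}

Several ingredients have a history. The rotation acting on slopes is Furstenberg's \cite{Fu70}. The bound for the mean of $N$ is the calculation behind Kaufman's proof \cite{Ka} of Marstrand's projection theorem; a discrete version is used in \cite{PS}. Moments of projections were studied as submultiplicative cocycles over the rotation by Nazarov, Peres and Shmerkin \cite{NPS}, in the case corresponding to $k=1$. The idea of reaching slices through high moments is Shmerkin's \cite{Sh}. Property (1) is a form of Kraft's inequality, and $W$ is a variant of Knuth's estimator for the size of a tree \cite{Kn}. Property (3) is a finite counterpart of the fact that a rotation has zero entropy, on which Austin's proof \cite{Au} turns; that proof and Wu's are the closest to ours in spirit. Repeatedly passing from one scale to a much longer one also recalls Tao's entropy decrement argument \cite{Ta}. What we believe to be new is the induction on $k$, namely Proposition \ref{prop:rec}.

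\subsection{Organization of the paper}

Section \ref{sec:prelim} lists three classical facts. Section \ref{sec:cells} describes the cells and their elementary geometry. Section \ref{sec:rec} contains the main argument, and Theorem \ref{thm:main} follows in Section \ref{sec:main}. Theorems \ref{thm:rot} and \ref{thm:inv} are proved in Sections \ref{sec:rot} and \ref{sec:inv}.

\subsection{Summary of notation}\mbox{}

\medskip
\begin{tabular}{ll}
\hline
$R$, $\pi_t$ & Rotation of the circle; projection with parameter $t$ (Section \ref{sec:cells}).\\
$\F_n(t)$ & Cells of level $n$ (Section \ref{sec:cells}).\\
$N_n(f,t)$ & Number of cells aligned with $f$ (Definition \ref{def:N}).\\
$S_{n,k}(t)$, $Z_{n,k}$ & The $k$-th moment of $N_n(\cdot,t)$ and its mean over $t$, see \eqref{eq:moments}.\\
$W_r(f,t)$ & Weight of a cell of level $rm$, see \eqref{eq:W}.\\
\hline
\end{tabular}

\section{Notation and preliminaries}\label{sec:prelim}

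We identify $\T=\R/\Z$ with $[0,1)$ and denote cardinality by $\sharp$. A \emph{step function} is a real function on $\T$ that is locally constant outside a finite set.

For an IFS $\Phi$, let $\Phi^n$ be the set of $n$-fold compositions of its maps, with $\Phi^0=\{{\rm id}\}$. Under the OSC, different words of length $n$ send $U$ to disjoint sets, and so they give different elements of $\Phi^n$. If moreover all the maps have ratio $\lambda$, the attractor $X$ satisfies the Moran--Hutchinson formula \cite{Hu}
\begin{equation}\label{eq:moran}
\sharp\Phi=\lambda^{-\dimH X}.
\end{equation}

\begin{lemma}[Weyl \cite{We}]\label{lem:weyl}
If $\omega$ is irrational and $S$ is a step function, then $\frac1r\sum_{j=0}^{r-1}S(t+j\omega)\to\int_\T S$ as $r\to\infty$, uniformly in $t\in\T$.
\end{lemma}

\begin{proof}
For trigonometric polynomials, sum the geometric series. A step function lies between two trigonometric polynomials whose integrals are as close as we wish.
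\end{proof}

\begin{lemma}\label{lem:holder}
If $w_1,\dots,w_M>0$ and $\sum_i 1/w_i\le c$, then $M^{k+1}\le c^k\sum_i w_i^k$ for every integer $k\ge0$.
\end{lemma}

\begin{proof}
By H\"older's inequality, $M\le\big(\sum_i 1/w_i\big)^{k/(k+1)}\big(\sum_i w_i^k\big)^{1/(k+1)}$.
\end{proof}

\section{Cells of $K=C_\alpha\times C_\beta$}\label{sec:cells}

\subsection{Definitions and basic properties}

Let $\Phi$ and $\Psi$ be the IFSs of $C_\alpha$ and $C_\beta$, with open sets $U_\alpha$ and $U_\beta$. A large interval $[-L,L]$ contains both open sets and is mapped into itself by all the maps. After an affine change of coordinate, we may assume that this interval is $[0,1]$. Put
$$D=[0,1]^2,\quad U=U_\alpha\times U_\beta,\quad s=\dimH C_\alpha+\dimH C_\beta,\quad\kappa=\max\{0,s-1\}.$$
Let $\theta=\log\alpha/\log\beta$, so that $\alpha=\beta^\theta$, and let $Rt=t+\theta\bmod1$.

Theorem \ref{thm:main} is trivial for $u=0$, so we fix $u\ne0$. Constants in $O(\cdot)$ depend only on $\Phi$, $\Psi$, $U$ and $u$. For $t\in[0,1)$ let
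$$\pi_t(x,y)=y-u\beta^tx,$$
and call the level sets of $\pi_t$ the \emph{$t$-lines}. For $n\ge0$ set $n_t=\lfloor t+n\theta\rfloor$ and
$$\F_n(t)=\big\{(x,y)\mapsto(\phi(x),\psi(y)):\ \phi\in\Phi^n,\ \psi\in\Psi^{n_t}\big\}.$$
We call the maps $f\in\F_n(t)$ \emph{cells}, and say that $f$ \emph{meets} a set if the rectangle $f(D)$ does. This rectangle has width $\alpha^n$ and height $\beta^{n_t}$, and
\begin{equation}\label{eq:height}
R^nt=t+n\theta-n_t,\qquad \beta\alpha^n\le\beta^{n_t}\le\alpha^n/\beta .
\end{equation}
Two cells $f,g\in\F_n(t)$ have the same linear part, so $g-f$ is a constant vector. Its maximum norm $|g-f|$ is at most $1$.

\begin{definition}\label{def:N}
Two cells $f,g\in\F_n(t)$ are \emph{aligned}, written $f\sim_tg$, if some $t$-line meets both. For $f\in\F_n(t)$ let
$$N_n(f,t)=\sharp\{g\in\F_n(t):g\sim_tf\}\ge1.$$
For $f\notin\F_n(t)$ let $N_n(f,t)=0$.
\end{definition}

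\begin{lemma}\label{lem:basic}
Let $n,m\ge0$ and $t\in\T$.
\begin{itemize}
\item[(1)] The sets $f(D)$, $f\in\F_n(t)$, are translates of one compact convex set of diameter $O(\alpha^n)$. They lie in $D$ and cover $K$.
\item[(2)] The map $(f,g)\mapsto f\circ g$ is a bijection from $\F_n(t)\times\F_m(R^nt)$ to $\F_{n+m}(t)$.
\item[(3)] If $f\in\F_n(t)$ and $\ell$ is a $t$-line, then $f^{-1}(\ell)$ is an $R^nt$-line.
\item[(4)] There is a finite non-empty set $E_n\subset\T$ such that the set $\F_n(t)$ and the function $N_n(\cdot,t)$ do not change as $t$ moves in an arc of $\T\setminus E_n$.
\item[(5)] If $f\in\F_n(t)$ and $0\le i\le n$, then $\sharp\{g\in\F_n(t):|g-f|\le\alpha^i\}=O(\alpha^{-(n-i)s})$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (1) is clear from the definitions and \eqref{eq:height}. Part (2) holds because $n_t+\lfloor R^nt+m\theta\rfloor=\lfloor t+(n+m)\theta\rfloor$. Part (3) holds because $\pi_t\circ f=\beta^{n_t}\pi_{R^nt}+{\rm const}$.

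For (4), note that $n_t$ is monotone in $t\in[0,1)$ and takes at most two values. If $f,g\in\F_n(t)$ and $g-f=(x,y)$, then
\begin{equation}\label{eq:aligned}
f\sim_tg\iff|y-u\beta^tx|\le\beta^{n_t}+|u|\beta^t\alpha^n,
\end{equation}
since the right-hand side is the length of $\pi_t(f(D))$. For a fixed value of $n_t$, this is a pair of linear inequalities in $\beta^t$, so it holds on an interval of values of $t$. There are only finitely many pairs $f,g$, and (4) follows.

For (5), write $g=g'\circ g''$ with $g'\in\F_i(t)$ and $g''\in\F_{n-i}(R^it)$. If $|g-f|\le\alpha^i$, then $g'(D)$, which contains $g(0)$, lies in a ball of radius $O(\alpha^i)$ about $f(0)$. The sets $g'(U)\subset g'(D)$ are disjoint and have area comparable to $\alpha^{2i}$, so there are $O(1)$ choices of $g'$. By \eqref{eq:moran} and \eqref{eq:height}, there are $O(\alpha^{-(n-i)s})$ choices of $g''$.
\end{proof}

\subsection{Averaging over slopes}

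\begin{lemma}\label{lem:mean}
There is a constant $C$ such that for every $n\ge1$ and every cell $f$,
$$\int_\T N_n(f,t)\,dt\le Cn\,\alpha^{-\kappa n}.$$
\end{lemma}

\begin{proof}
The linear part of $f$ determines $n_t$, so all the families $\F_n(t)$ that contain $f$ are equal to one family $\F$. The integral is $\sum_{g\in\F}\rho(g)$, where $\rho(g)$ is the measure of the set of $t$ with $\F_n(t)=\F$ and $g\sim_tf$. We claim that
\begin{equation}\label{eq:trans}
\rho(g)=O\big(\alpha^n/|g-f|\big)\qquad\text{for }g\ne f.
\end{equation}
Let $g-f=(x,y)$ and $h(t)=y-u\beta^tx$. By \eqref{eq:aligned}, $g\sim_tf$ implies $|h(t)|=O(\alpha^n)$. If $|y|\le2|ux|$, then $|g-f|=O(|x|)$, and $h$ is monotone with $|h'|\ge\beta|ux\log\beta|$. This gives \eqref{eq:trans}. If $|y|>2|ux|$, then $|g-f|=O(|y|)$ and $|h|\ge|y|/2$. Hence $\rho(g)=0$ unless $|g-f|=O(\alpha^n)$, and in that case \eqref{eq:trans} follows from $\rho(g)\le1$.

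Now apply Lemma \ref{lem:basic}(5). The cells with $|g-f|\le\alpha^n$ contribute $O(1)$ to the sum. For each $0\le i<n$, those with $\alpha^{i+1}<|g-f|\le\alpha^i$ contribute $O(\alpha^{-(n-i)s}\alpha^{n-i})=O(\alpha^{-\kappa n})$.
\end{proof}

\section{A recursive inequality for the moments}\label{sec:rec}

For integers $n\ge1$ and $k\ge0$ define
\begin{equation}\label{eq:moments}
S_{n,k}(t)=\sum_{f\in\F_n(t)}N_n(f,t)^k,\qquad Z_{n,k}=\int_\T S_{n,k}(t)\,dt.
\end{equation}
By Lemma \ref{lem:basic}(4), $S_{n,k}$ is a step function, and $1\le Z_{n,k}<\infty$.

\subsection{The weights}

Fix a block length $m\ge1$, and write $t_j=R^{jm}t$. By Lemma \ref{lem:basic}(2), each $f\in\F_{rm}(t)$ factors uniquely as $f=f_0\circ\dots\circ f_{r-1}$ with $f_j\in\F_m(t_j)$, and every choice of factors occurs. The \emph{weight} of $f$ is
\begin{equation}\label{eq:W}
W_r(f,t)=\prod_{j=0}^{r-1}N_m(f_j,t_j).
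\end{equation}

\begin{lemma}\label{lem:kraft}
For every $r\ge1$, every $t\in\T$ and every $t$-line $\ell$,
$$\sum_{\substack{f\in\F_{rm}(t)\\ f\text{ meets }\ell}}\frac1{W_r(f,t)}\le1.$$
\end{lemma}

\begin{proof}
If $M$ cells of $\F_m(t)$ meet $\ell$, then they are all aligned with one another, so each has $N_m(\cdot,t)\ge M$. This proves the case $r=1$.

For $r>1$, write $f=f_0\circ g$ with $g\in\F_{(r-1)m}(t_1)$, so that $W_r(f,t)=W_1(f_0,t)\,W_{r-1}(g,t_1)$. If $f$ meets $\ell$, then $f_0$ meets $\ell$, and $g$ meets $f_0^{-1}(\ell)$, which is a $t_1$-line by Lemma \ref{lem:basic}(3). Sum first over $g$, using the case $r-1$, and then over $f_0$, using the case $r=1$.
\end{proof}

The next lemma is the only place where we need $\theta$ to be irrational.

\begin{lemma}\label{lem:total}
For each $k\ge0$ there is $r_0=r_0(m,k)$ such that for all $r\ge r_0$ and all $t\in\T$,
$$\sum_{f\in\F_{rm}(t)}W_r(f,t)^k\le(2Z_{m,k})^r.$$
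\end{lemma}

\begin{proof}
The sum factors over the blocks. By the inequality of arithmetic and geometric means,
$$\sum_{f\in\F_{rm}(t)}W_r(f,t)^k=\prod_{j=0}^{r-1}S_{m,k}(t_j)\le\Big(\frac1r\sum_{j=0}^{r-1}S_{m,k}(t_j)\Big)^r.$$
By Lemma \ref{lem:weyl} with $\omega=m\theta$, the last average tends to $Z_{m,k}$ uniformly in $t$.
\end{proof}

\subsection{From one moment to the next}

\begin{proposition}\label{prop:rec}
For all $m\ge1$ and $k\ge0$ there is a constant $C_{m,k}$ such that
$$Z_{rm,k+1}\le C_{m,k}\,r^2\,\alpha^{-\kappa rm}\,(2Z_{m,k})^r\qquad\text{for all }r\ge r_0(m,k).$$
\end{proposition}

\begin{proof}
Let $n=rm$, $t\in\T$ and $f\in\F_n(t)$. The closed intervals $\pi_t(g(D))$, $g\in\F_n(t)$, all have the same length. Any of them that intersects $\pi_t(f(D))$ therefore contains one of its two endpoints. In other words, there are two $t$-lines such that every $g\sim_tf$ meets one of them. Lemma \ref{lem:kraft} gives $\sum_{g\sim_tf}1/W_r(g,t)\le2$, and so, by Lemma \ref{lem:holder},
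$$N_n(f,t)^{k+1}\le2^k\sum_{g\sim_tf}W_r(g,t)^k.$$
Sum over $f$. As the relation $\sim_t$ is symmetric, each $g$ is counted $N_n(g,t)$ times, and we obtain
\begin{equation}\label{eq:key}
S_{n,k+1}(t)\le2^k\sum_{g\in\F_n(t)}W_r(g,t)^k\,N_n(g,t).
\end{equation}

Next remove from $\T$ the finite set $\bigcup_{j=0}^{r-1}R^{-jm}E_m$. This leaves at most $r\,\sharp E_m$ open arcs. Let $I$ be one of them, and choose $t_I\in I$. As $t$ moves in $I$, none of the points $t_0,\dots,t_{r-1}$ enters $E_m$. By Lemma \ref{lem:basic}(4), the sets $\F_m(t_j)$ and the functions $N_m(\cdot,t_j)$ do not change, and hence neither do $\F_n(t)$ and $W_r(\cdot,t)$. Integrating \eqref{eq:key} over $I$, and then using Lemmas \ref{lem:mean} and \ref{lem:total}, we get
$$\int_IS_{n,k+1}(t)\,dt\le2^k\sum_{g\in\F_n(t_I)}W_r(g,t_I)^k\int_IN_n(g,t)\,dt\le2^k\,(2Z_{m,k})^r\,Cn\,\alpha^{-\kappa n}.$$
Summing over the arcs proves the proposition, with $C_{m,k}=2^kCm\,\sharp E_m$.
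\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

For $m\ge1$ and $k\ge0$ let
$$\tau_m(k)=\frac{\log(2Z_{m,k})}{m\log(1/\alpha)},\qquad\tau(k)=\inf_{m\ge1}\tau_m(k)\in[0,\infty).$$
By Proposition \ref{prop:rec}, for every $m$ we have
$$\tau(k+1)\le\limsup_{r\to\infty}\tau_{rm}(k+1)\le\kappa+\tau_m(k).$$
Thus $\tau(k+1)\le\kappa+\tau(k)$, and by induction
\begin{equation}\label{eq:tau}
\tau(k)\le\tau(0)+k\kappa.
\end{equation}

Let $t\in\T$ be arbitrary and let $\ell$ be a $t$-line. Fix $m$ and $k$, and let $M_r$ be the number of cells of $\F_{rm}(t)$ that meet $\ell$. Lemmas \ref{lem:kraft}, \ref{lem:holder} and \ref{lem:total} give
\begin{equation}\label{eq:final}
M_r^{k+1}\le\sum_{f\in\F_{rm}(t)}W_r(f,t)^k\le(2Z_{m,k})^r\qquad\text{for }r\ge r_0(m,k).
\end{equation}
These $M_r$ cells cover $K\cap\ell$ by sets of diameter $O(\alpha^{rm})$. Upper box dimension can be computed along a geometric sequence of scales, so $\dimB(K\cap\ell)\le\tau_m(k)/(k+1)$. Taking the infimum over $m$ and using \eqref{eq:tau}, we find
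$$\dimB(K\cap\ell)\le\frac{\tau(0)+k\kappa}{k+1}.$$
Letting $k\to\infty$ gives $\dimB(K\cap\ell)\le\kappa$.

Finally, $\ell=\{y=ux+v\}$ is a $0$-line, and $(uC_\alpha+v)\cap C_\beta$ is the projection of $K\cap\ell$ to the second coordinate. This proves Theorem \ref{thm:main}.\qed

\begin{remark}
The threshold $r_0$ in \eqref{eq:final} does not depend on the line. Hence, given $u$ and $\epsilon>0$, the set $(uC_\alpha+v)\cap C_\beta$ can be covered by $C'\delta^{-\kappa-\epsilon}$ intervals of length $\delta$, with $C'$ independent of $v\in\R$ and $\delta\in(0,1)$. The method of \cite{Sh} also gives such uniformity.
\end{remark}

\section{Proof of Theorem \ref{thm:rot}}\label{sec:rot}

The proof that $\dimB(K\cap\ell)\le\kappa$ for all $t$-lines used the cells only through Lemmas \ref{lem:basic} and \ref{lem:mean}. It is therefore enough to check these two lemmas in the new setting.

Let $\Phi$ be the IFS of $X$, with open set $U$. Take a closed disc $D$ centred at the origin, so large that it contains $U$ and is mapped into itself by $\Phi$. Rescale so that $D$ has diameter $1$, and let $|\cdot|$ be the Euclidean norm. Put
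$$K=X,\quad\alpha=\lambda,\quad\theta=-\xi,\quad s=\dimH X,\quad\kappa=\max\{0,s-1\},$$
$$\F_n(t)=\Phi^n,\qquad\pi_t(x,y)=x\cos2\pi t+y\sin2\pi t,$$
and define $R$, $t$-lines, $\sim_t$ and $N_n$ as before.

Parts (1) and (2) of Lemma \ref{lem:basic} are immediate. Part (3) holds because $\pi_t\circ f=\alpha^n\pi_{R^nt}+{\rm const}$ for $f\in\Phi^n$. Part (5) follows from the same comparison of areas, together with \eqref{eq:moran}. The criterion \eqref{eq:aligned} becomes
$$f\sim_tg\iff|\pi_t(g-f)|\le\alpha^n.$$
For $g\ne f$, this holds on at most two arcs, of total length $O(\alpha^n/|g-f|)$. This gives part (4) and \eqref{eq:trans}, and Lemma \ref{lem:mean} follows by the same summation. Every line in the plane is a $t$-line for some $t$, so the theorem is proved.\qed

\section{Proof of Theorem \ref{thm:inv}}\label{sec:inv}

We use the standard reduction from \cite{Sh,Wu}. It relies on the fact that a closed $T_p$-invariant set has a box dimension, equal to its Hausdorff dimension \cite[Proposition III.1]{Fu67}.

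We may assume that $A$ and $B$ are non-empty. For $n\ge1$, let $\Lambda_n$ be the set of integers $0\le i<p^n$ for which $[ip^{-n},(i+1)p^{-n})$ intersects $A$. Let $A_n$ be the attractor of the maps $x\mapsto(x+i)/p^n$, $i\in\Lambda_n$. This is a $p^{-n}$-self-similar set, with open set $(0,1)$, and
$$\dimH A_n=\frac{\log\sharp\Lambda_n}{n\log p}\longrightarrow\dimH A\qquad\text{as }n\to\infty.$$
By invariance, every base-$p^n$ digit of a point of $A\setminus\{1\}$ lies in $\Lambda_n$. Hence $A\subset A_n\cup\{1\}$. Define $B_n$ from $B$ and $q$ in the same way.

Apart from at most two points, $(uA+v)\cap B$ is contained in $(uA_n+v)\cap B_n$. Since $\log p^{-n}/\log q^{-n}$ is irrational, Theorem \ref{thm:main} gives
$$\dimB\big((uA+v)\cap B\big)\le\max\{0,\dimH A_n+\dimH B_n-1\}.$$
Letting $n\to\infty$ completes the proof.\qed

\end{document}
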